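\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E\,}

\begin{document}

\title{Inscribing a crosspolytope into convex bodies of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every convex body in $\R^d$ has an inscribed crosspolytope that is regular up to a factor $1+O(d^{-1/100})$. For a large class of bodies, including all polytopes in John position with at most $\exp(cd^{1/5})$ facets, we inscribe an exactly regular crosspolytope. No smoothness or symmetry is assumed, and $d$ need not be a prime power.
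\end{abstract}

\maketitle

\section{Introduction}

Schnirelmann~\cite{schnirelmann} found the four vertices of a square on every smooth Jordan curve; see~\cite{matschke} for the history of this subject. In $\R^d$ the role of the square is played by the \emph{regular crosspolytope}, the convex hull of the points $x\pm re_1,\ldots,x\pm re_d$, where $r>0$ and $(e_i)$ is an orthonormal basis. A polytope is \emph{inscribed} into a convex body $K$ if its vertices belong to $\partial K$. Does every convex body have an inscribed regular crosspolytope? For $d=3$ this is Problem~11.5 in the book of Klee and Wagon~\cite{kleewagon}.

For centrally symmetric bodies the answer is positive by the theorem of Yamabe and Yujob\^o~\cite{yy}: a continuous function on $S^{d-1}$ is constant on some orthonormal basis. Guggenheimer~\cite{guggenheimer} announced a positive answer for smooth bodies in all dimensions, but his argument is incorrect, as explained in~\cite{karasev-odd}. The following result is due to Makeev~\cite{makeev} for $d=3$ and to Karasev~\cite{karasev-odd,karasev-two} for larger $d$:

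\begin{thm}
\label{thm:known}
If $d$ is a prime power then every smooth convex body in $\R^d$ has an inscribed regular crosspolytope.
\end{thm}

Both assumptions come from the topological proof. It needs a $p$-group that permutes the $d$ diagonals transitively, so $d$ must be a prime power. It also gives no lower bound on the size of the crosspolytope, which may collapse to a point when smooth bodies converge to a non-smooth one. Karasev~\cite{karasev-odd} excluded the collapse for bodies with sufficiently blunt tangent cones. Akopyan and Karasev~\cite{ak} dealt with it for simple polytopes in $\R^3$, and for some non-simple ones, by a detailed study of solid angles.

Here we remove both assumptions by exploiting high dimension. Our first result answers the question asymptotically for all convex bodies. Throughout the paper $C$ and $c$ denote positive absolute constants, which may change from line to line.

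\begin{thm}
\label{thm:almost}
For every convex body $K\subset\R^d$ there exist an interior point $x$, an orthonormal basis $(e_i)$, and $r>0$ such that the $2d$ rays from $x$ in the directions $\pm e_i$ meet $\partial K$ at distances between $r$ and $(1+Cd^{-1/100})r$ from $x$.
\end{thm}

Thus $K$ has an inscribed crosspolytope with concurrent and mutually perpendicular diagonals, squeezed between two concentric regular ones whose ratio tends to $1$ uniformly in $K$.

\begin{rem}
The center cannot be prescribed, as one sees by taking $x$ off the middle hyperplane of a very flat box. By a theorem of Yang~\cite{yang}, any interior point is the common midpoint of $d-1$ equal and mutually perpendicular chords, but this gives no control over the last chord. Hadwiger, Larman, and Mani~\cite{hlm} found $d$ perpendicular chords with a common midpoint in any smooth strictly convex body, with no control over their lengths.
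\end{rem}

The second result, which is also a step in the proof of the first, gives exactly regular crosspolytopes. Let $B$ be the Euclidean unit ball.

\begin{defn}
Let $K$ contain the origin in its interior. Denote by $\|\cdot\|$ the norm with unit ball $K\cap(-K)$, and put $\ell(K)=\E\|g\|$, where $g$ is the standard Gaussian vector in $\R^d$. An \emph{$R$-disk of codimension $k$} is a set $RB\cap F$, where $F$ is a linear subspace of codimension $k$.
\end{defn}

\begin{thm}
\label{thm:exact}
There is an absolute constant $C_0$ with the following property. Let $K\subset\R^d$, $d\ge3$, be a convex body containing $B$. Let $R\ge1$ and $L\ge\max\{\ell(K),\sqrt{\log d}\}$. Suppose that $d\ge C_0L^{10}R^{24}$ and that $K$ contains no $R$-disk of codimension at most $C_0L^8R^{18}$. Then $K$ has an inscribed regular crosspolytope.
\end{thm}

Informally, $K$ must be far from round, and it must not resemble a cylinder over a low-dimensional body. Recall that a body is in \emph{John position} if $B$ is the ellipsoid of maximal volume contained in it.

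\begin{cor}
\label{cor:john}
Let $P\subset\R^d$ be a polytope with $N$ facets in John position, and let $\lambda\ge1$. If $d\ge C\lambda^{24}\log^5N$ then every convex body $K$ with $P\subset K\subset\lambda P$ has an inscribed regular crosspolytope.
\end{cor}

For example, this applies to every polytope in John position, simple or not, with at most $\exp(cd^{1/5})$ facets. For large $d$ it also applies to every convex body between a cube and its concentric $d^{1/25}$-fold dilate. In Section~\ref{sec:polytopes} we replace John position by a bound on the mean width.

\begin{rem}
We do not settle the exact problem for all convex bodies. Our method gives only the approximate answer when the body is nearly round or nearly a cylinder (Cases~1 and~3 in Section~\ref{sec:almost}). The exponents have not been optimized.
\end{rem}

\section{Gauges and random rotations}

For an interior point $x$ of $K$ consider the gauge
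$$
p_x(v)=\min\{t\ge0 : v\in t(K-x)\}.
$$
It is nonnegative, positively homogeneous, and subadditive. For a unit vector $v$, the ray from $x$ in the direction $v$ meets $\partial K$ at distance $1/p_x(v)$. So our task is to make the $2d$ numbers $p_x(\pm e_i)$ equal, or almost equal.

We always assume $B\subset K$ and write $p=p_0$. Then $\|v\|=\max\{p(v),p(-v)\}\le|v|$, where $|\cdot|$ is the Euclidean norm.

\begin{lem}
\label{lem:center}
If $0<\epsilon<1$ and $p(x)\le1-\epsilon$ then $p_x\le p/\epsilon$. If $\|x\|\le1/2$ then $\frac23p\le p_x\le2p$.
\end{lem}

\begin{proof}
In the first case $\epsilon K\subset K-x$. In the second case $\frac12K\subset K-x\subset\frac32K$.
\end{proof}

We use L\'evy's concentration inequality (see~\cite{ms}): if $f$ is a $\sigma$-Lipschitz function on $S^{n-1}$ and $\theta\in S^{n-1}$ is uniformly distributed, then
\begin{equation}
\label{eq:levy}
\mathbb P\bigl(|f(\theta)-\E f(\theta)|>t\bigr)\le2\exp(-cnt^2/\sigma^2).
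\end{equation}
Denote by $P_E$ the orthogonal projection onto a subspace $E$. We have $\E\|P_Eg\|\le\ell(K)$ by Jensen's inequality, and $\E|P_Eg|\ge\sqrt{\dim E/2}$. The next lemma is the standard upper estimate from Milman's proof of the Dvoretzky theorem~\cite{ms}.

\begin{lem}
\label{lem:rotation}
Let $d\ge3$ and $L\ge\max\{\ell(K),\sqrt{\log d}\}$. Let $F\subset E$ be subspaces of $\R^d$ and let $U\in O(E)$ be uniformly distributed. With probability at least $1-d^{-2}$,
$$
\|Uv\|\le C\,\frac{L+\sqrt{\dim F}}{\sqrt{\dim E}}\,|v|\quad\text{for all }v\in F.
$$
\end{lem}

\begin{proof}
The norm is $1$-Lipschitz, and its mean on the unit sphere of $E$ is at most $L\sqrt{2/\dim E}$. Apply~\eqref{eq:levy} to every point of a $1/2$-net of size at most $5^{\dim F}$ in the unit sphere of $F$. The maximum of $\|Uv\|$ on this sphere is at most twice its maximum on the net.
\end{proof}

We will construct orthonormal bases by prescribing their projections, using two well-known facts on tight frames:

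\begin{lem}
\label{lem:frames}
Let $V\subset\R^d$ be a subspace.

a) For any $n\ge\dim V$ there exist $y_1,\ldots,y_n\in V$ of equal length with $\sum y_i\otimes y_i=P_V$.

b) If $y_1,\ldots,y_d\in V$ and $\sum y_i\otimes y_i=P_V$ then $y_i=P_Vf_i$ for some orthonormal basis $(f_i)$ of $\R^d$.
\end{lem}

\begin{proof}
For (a), embed $V$ isometrically into $\R^n$ and project onto $V$ an orthonormal basis on which $u\mapsto|P_Vu|$ is constant~\cite{yy}. In (b), the matrix with columns $y_i$, written in an orthonormal basis of $V$, has orthonormal rows. Complete it to an orthogonal matrix.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

Let $K$, $L$, and $R$ be as in the theorem; note that $L\ge1$. The proof rests on two lemmas. The first one chooses the center so that many planar sections through it are definitely asymmetric.

\begin{lem}
\label{lem:planes}
Suppose that $K$ contains no $R$-disk of codimension at most $6k$. Then there exist a point $x$ with $\|x\|\le1/2$ and $k$ mutually orthogonal two-dimensional subspaces, each of which, call it $\Pi$, has the following properties:
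\begin{align}
p_x(v)+p_x(-v)&\ge\frac1{5R}&&\text{for every unit vector }v\in\Pi,\label{eq:even}\\
p_x(w)-p_x(-w)&\ge\frac c{LR^2}&&\text{for some unit vector }w\in\Pi.\label{eq:odd}
\end{align}
\end{lem}

In such a plane the equations $p_x(z)=p_x(-z)=\mathrm{const}$ have a solution that survives small perturbations. The second lemma says that any system of $d$ short vectors in these planes can be imitated, as far as the norm $\|\cdot\|$ can tell, by an orthonormal basis.

\begin{lem}
\label{lem:imitation}
Let $q\ge2$ be an integer, put $t=\lceil L^2q\rceil$ and $k=q^2t$, and suppose $d\ge2qk$. Let $k$ mutually orthogonal two-dimensional subspaces be given. Then one can choose $\rho>0$ and assign one of these planes $\Pi(i)$ to each $i=1,\ldots,d$ so that the following holds. For any vectors $z_i\in\Pi(i)$ with $|z_i|\le\rho$ there exists an orthonormal basis $(e_i)$, depending continuously on $(z_1,\ldots,z_d)$, such that
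$$
\|e_i-z_i\|\le C\rho/\sqrt q\quad\text{for all }i.
$$
\end{lem}

\begin{proof}[Deduction of Theorem~\ref{thm:exact}]
Put $q=\lceil AL^2R^6\rceil$, where $A$ is a large absolute constant chosen below, and define $t$ and $k$ as in Lemma~\ref{lem:imitation}. Then $k\le CA^3L^8R^{18}$ and $2qk\le CA^4L^{10}R^{24}$. So both lemmas apply if $C_0$ is large in terms of $A$. Take $x$ and the planes from Lemma~\ref{lem:planes}, and apply Lemma~\ref{lem:imitation} to these planes.

Put $\alpha=1/(5R)$. Let $w_i,w_i'$ be an orthonormal basis of $\Pi(i)$ with $w_i$ satisfying~\eqref{eq:odd}. Consider the vectors
$$
z_i=r_i(w_i\cos\varphi_i+w_i'\sin\varphi_i),\qquad \alpha\rho/16\le r_i\le\rho,\quad0\le\varphi_i\le\pi,
$$
and the corresponding basis $(e_i)$. On this $2d$-dimensional box of parameters we have $2d$ continuous functions
$$
G_i=p_x(e_i)+p_x(-e_i)-\alpha\rho/2,\qquad H_i=p_x(e_i)-p_x(-e_i).
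$$

For a moment replace $e_i$ by $z_i$ in these formulas. Since $p_x(v)\le2|v|$, we get $G_i\le-\alpha\rho/4$ on the face $r_i=\alpha\rho/16$. By~\eqref{eq:even} we get $G_i\ge\alpha\rho/2$ on the face $r_i=\rho$. By~\eqref{eq:odd} we get $H_i\ge c\rho/(LR^3)$ on the face $\varphi_i=0$, and $H_i\le-c\rho/(LR^3)$ on the face $\varphi_i=\pi$.

By Lemma~\ref{lem:center}, returning from $z_i$ to $e_i$ changes $G_i$ and $H_i$ by at most
$$
4\|e_i-z_i\|\le\frac{C\rho}{\sqrt A\,LR^3}.
$$
For large $A$ all the signs above are preserved. Thus each of the $2d$ functions has opposite signs on its own pair of opposite faces. By the Poincar\'e--Miranda theorem~\cite{kulpa}, such functions have a common zero. At this zero $p_x(\pm e_i)=\alpha\rho/4$ for all $i$, so all the points $x\pm\frac4{\alpha\rho}e_i$ lie on $\partial K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:planes}]
We start with the selection procedure of Dvoretzky and Rogers~\cite{dr}. For $j=1,\ldots,6k$ let $u_j$ maximize $\|\cdot\|$ on the unit sphere of $F_j=\{u_1,\ldots,u_{j-1}\}^\perp$, and put $s_j=\|u_j\|$. Since $RB\cap F_j\not\subset K$, we have $F_j\ne0$ and $s_j>1/R$.

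A linear functional on $F_j$ supporting the norm at $u_j$ has Euclidean length at most $s_j$ and takes the value $s_j$ at $u_j$. Hence it equals $s_j\langle u_j,\cdot\rangle$. For $v=au_j+bu_{j+1}$ this gives $\|v\|\ge s_j|a|$, and the triangle inequality gives $\|v\|\ge s_{j+1}|b|-s_j|a|$. Therefore
\begin{equation}
\label{eq:plane}
\|v\|\ge\frac{\max\{|a|,|b|/2\}}R\ge\frac{|v|}{3R}.
\end{equation}
Let $\Pi_j$ be the span of $u_{2j-1}$ and $u_{2j}$, for $j=1,\ldots,3k$. By~\eqref{eq:plane} and Lemma~\ref{lem:center}, all these planes satisfy~\eqref{eq:even} whenever $\|x\|\le1/2$.

Choose unit vectors $w_j\in\Pi_j$, put $\tau=1/(32L)$, and let $x=\tau\sum_j\pm w_j$ with independent uniform signs. A standard Gaussian variable is the product of a random sign and an independent factor with mean $\sqrt{2/\pi}$. So Jensen's inequality gives $\E\|x\|\le\tau\sqrt{\pi/2}\,\ell(K)\le1/16$. Hence $\|x\|>1/2$ with probability at most $1/8$.

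For an interior point $x$ let $r_j^\pm(x)=1/p_x(\pm w_j)$ be the distances to $\partial K$ in the directions $\pm w_j$. Call $x$ \emph{good for $j$} if $\|x\|\le1/2$ and $|r_j^+(x)-r_j^-(x)|\ge2\tau$. Let $x'$ be obtained from $x$ by reversing the $j$th sign. With probability at least $3/4$ both $x$ and $x'$ have norm at most $1/2$. In this event they lie on the same chord parallel to $w_j$, at distance $2\tau$ from each other. The values of $r_j^+-r_j^-$ at these two points then differ by $4\tau$, so one of the points is good for $j$. As $x$ and $x'$ have the same distribution, $x$ is good for $j$ with probability at least $3/8$.

It follows that some $x$ is good for at least $k$ of the $3k$ indices. For such an index, change the sign of $w_j$ if necessary to have $r_j^-\ge r_j^++2\tau$. By~\eqref{eq:plane} and Lemma~\ref{lem:center}, the smaller distance $r_j^+$ is at most $5R$. Hence
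$$
p_x(w_j)-p_x(-w_j)\ge\frac1{r_j^+}-\frac1{r_j^++2\tau}\ge\frac c{LR^2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:imitation}]
We will find an orthonormal basis $(f_i)$ that is very small in the norm $\|\cdot\|$, and then tilt every $f_i$ by $z_i$. To stay orthonormal, each vector has to react to the tilts of the others. In the Euclidean norm this reaction may be as large as the tilt itself. The following arrangement confines it to a subspace on which $\|\cdot\|$ is small.

\emph{Step 1: the arrangement.} Label the planes $\Pi_{abj}$, where $1\le a,b\le q$ and $1\le j\le t$. Put
$$
V_b=\bigoplus_{a,j}\Pi_{abj},\qquad V=\bigoplus_bV_b,\qquad W=V^\perp.
$$
Then $\dim V_b=2qt$ and $\dim W=d-2k\ge d/2$. Let $m=\lfloor d/k\rfloor\ge2q$. Split $\{1,\ldots,d\}$ into sets $I_{abj}$ of sizes between $m$ and $2m$, and put $I_{ab}=\bigcup_jI_{abj}$. For $i\in I_{abj}$ define $\Pi(i)=\Pi_{abj}$.

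The set $I_{ab}$ has at least $tm\ge\dim V_a$ elements. By Lemma~\ref{lem:frames}(a) there exist vectors $y_i\in V_a$, $i\in I_{ab}$, of equal length such that
\begin{equation}
\label{eq:tight}
\sum_{i\in I_{ab}}y_i\otimes y_i=\frac1qP_{V_a}.
\end{equation}
Note that for $i\in I_{ab}$ we have $y_i\in V_a$, whereas $\Pi(i)\subset V_b$. Taking traces in~\eqref{eq:tight} gives $|y_i|^2\le2/m$. The sum of~\eqref{eq:tight} over all $a$ and $b$ is $P_V$. So by Lemma~\ref{lem:frames}(b) we have $y_i=P_Vf_i$ for an orthonormal basis $(f_i)$.

Let $S_b$ be the span of the $f_i$ with $i\in I_{1b}\cup\dots\cup I_{qb}$, that is, with $\Pi(i)\subset V_b$. Then $\dim S_b\le2qtm\le2d/q$. Write $v\in S_b$ as $\sum_av_a$, with $v_a$ in the span of the $f_i$, $i\in I_{ab}$. Then $P_Vv_a\in V_a$, and $|P_Vv_a|\le|v_a|/\sqrt q$ by~\eqref{eq:tight}. The spaces $V_a$ are orthogonal, so
\begin{equation}
\label{eq:angle}
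|P_Vv|\le|v|/\sqrt q\quad\text{for all }v\in S_b.
\end{equation}

\emph{Step 2: a random rotation.} Apply to the basis $(f_i)$ the direct sum of uniformly distributed orthogonal maps of $V_1,\ldots,V_q,W$, without moving the planes. We keep the notation $f_i$, $y_i$, $S_b$ for the rotated objects. All their properties from Step~1 are preserved.

Use Lemma~\ref{lem:rotation} for each $y_i$ in its space $V_a$, for each $P_Wf_i$ in $W$, and for each $P_W(S_b)$ in $W$. There are at most $3d<d^2$ applications, so for some rotation we have all the estimates
$$
\|y_i\|\le\frac{CL}{\sqrt{qtm}},\qquad\|P_Wf_i\|\le\frac{CL}{\sqrt d},\qquad\|P_Wv\|\le C\Bigl(\frac L{\sqrt d}+\frac1{\sqrt q}\Bigr)|v|\quad(v\in S_b).
$$
Fix this rotation and put $\rho=1/\sqrt{qm}$. Using $d\ge qtm$, $t\ge L^2q$, and~\eqref{eq:angle}, we obtain
\begin{equation}
\label{eq:small}
\|f_i\|\le\frac{C\rho}{\sqrt q}\quad\text{for all }i,\qquad\|v\|\le\frac{C|v|}{\sqrt q}\quad\text{for all $b$ and all }v\in S_b.
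\end{equation}

\emph{Step 3: the tilt.} Given $z_1,\ldots,z_d$, define a linear map $Z$ by $Zf_i=z_i$, and put
$$
T=Z-Z^*,\qquad e_i=\exp(T)f_i.
$$
The map $T$ is skew-symmetric, so $(e_i)$ is an orthonormal basis. It depends continuously on the $z_i$.

The planes are orthogonal, and each of them is assigned to at most $2m$ indices. Hence the Euclidean operator norm of $Z$ is at most $\rho\sqrt{2m}=\sqrt{2/q}$. The image of $Z$ lies in $V$, so
$$
Z^*f_i=Z^*y_i=\sum_l\langle z_l,y_i\rangle f_l,\qquad|Z^*f_i|\le\rho\sqrt{2m}\,|y_i|\le2\rho.
$$
If $y_i\in V_a$ then only the indices $l$ with $\Pi(l)\subset V_a$ contribute to this sum. Thus $Z^*f_i\in S_a$, and~\eqref{eq:small} gives $\|Z^*f_i\|\le C\rho/\sqrt q$.

Finally, Taylor's formula reads
$$
e_i-z_i=f_i-Z^*f_i+\int_0^1(1-s)\exp(sT)\,T^2f_i\,ds.
$$
We have $|Tf_i|\le3\rho$, and the operator norm of $T$ is at most $2\sqrt{2/q}$. So the integral has Euclidean length at most $5\rho/\sqrt q$. All three terms on the right are therefore at most $C\rho/\sqrt q$ in the norm $\|\cdot\|$.
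\end{proof}

\section{Proof of Theorem~\ref{thm:almost}}
\label{sec:almost}

If Theorem~\ref{thm:exact} does not apply, then either the gauge is almost constant on most of the sphere, or it essentially depends on few coordinates. In the second situation we inscribe, in those coordinates, a crosspolytope with perpendicular diagonals of unequal lengths. Then we equalize the lengths by repeating the diagonals with suitable multiplicities. We need the following topological lemma, in the spirit of~\cite{hlm,karasev-odd}. Its first diagonal is forced to pass through the origin, and this will replace smoothness.

\begin{lem}
\label{lem:flag}
Let $V$ be a Euclidean space of dimension $k\ge1$, and let $M\subset V$ be a convex body with the origin in its interior. Let $h_1,\ldots,h_k$ be continuous functions of a point $x\in M$ and an orthonormal basis $(u_1,\ldots,u_k)$ of $V$. Suppose that replacing $u_j$ by $-u_j$ changes the sign of $h_j$ and preserves the other functions. Then there exist a basis and a point $x=su_1\in M$ with $s\ge0$ such that $h_2=\dots=h_k=0$ and one of the following holds: either $h_1=0$, or $h_1<0$ and $x\in\partial M$.
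\end{lem}

\begin{proof}
We use cohomology modulo $2$; see~\cite{milnor} for characteristic classes. Let $X$ be the manifold of ordered $k$-tuples of orthogonal lines through the origin in $V$, with tautological line bundles $\xi_1,\ldots,\xi_k$. Intersecting the first line with $M$ defines a segment bundle $D\subset\xi_1$. The formula $(h_1u_1,\ldots,h_ku_k)$ gives a section of $\xi_1\oplus\dots\oplus\xi_k$ over $D$.

If the lemma fails then this section has no zeros. Moreover, the linear homotopy from it to the section $(x,h_2u_2,\ldots,h_ku_k)$ has no zeros over $\partial D$. So the relative Euler class of the latter section vanishes in $H^k(D,\partial D)$.

On the other hand, this class is the product of the Thom class of $\xi_1$ and
$$
w_{k-1}(\xi_2\oplus\dots\oplus\xi_k)=w_1(\xi_1)^{k-1},
$$
where the equality holds because $\xi_1\oplus\dots\oplus\xi_k$ is trivial. The flag bundle $X\to\R P^{k-1}$ given by the first line is injective in cohomology, so $w_1(\xi_1)^{k-1}\ne0$. This contradicts the Thom isomorphism.
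\end{proof}

Now we prove the theorem. If the origin is the centroid of $K$ then $p(v)\le d\,p(-v)$. An orthonormal basis on which $\|\cdot\|$ is constant~\cite{yy} then gives distances that differ by a factor of at most $d$. So, enlarging $C$, we may assume that $d$ is large. Put
$$
\epsilon=d^{-1/100},\qquad L=\epsilon^{-1}\sqrt{\log d},\qquad R=\epsilon^{-2}\sqrt{\log d}.
$$
For large $d$ we have $C_0L^{10}R^{24}\le d$ and $C_0L^8R^{18}\le\epsilon^{-45}$.

Translate and scale $K$ so that a largest regular crosspolytope contained in $K$ is centered at the origin and has half-diagonals of length $\sqrt d$. Then $B\subset K$. It suffices to find an interior point $x$, an orthonormal basis $(e_i)$, and $\mu>0$ with
\begin{equation}
\label{eq:goal}
\bigl|p_x(\pm\sqrt d\,e_i)-\mu\bigr|\le C\epsilon(\mu+1)\quad\text{for all }i.
\end{equation}
Indeed, by maximality one of the numbers $p_x(\pm\sqrt d\,e_i)$ is at least $1$. Hence~\eqref{eq:goal} forces $\mu\ge1/2$, and its right-hand side is at most $3C\epsilon\mu$.

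\medskip
\emph{Case 1: $\ell(K)>L$.} Take $x=0$ and $\mu=\E p(\sqrt d\,\theta)$, with $\theta$ uniform on $S^{d-1}$. Then $\mu\ge\E p(g)\ge\ell(K)/2>L/2$. By~\eqref{eq:levy}, with positive probability a random orthonormal basis satisfies
$$
|p(\pm\sqrt d\,e_i)-\mu|\le C\sqrt{\log d}=C\epsilon L\quad\text{for all }i.
$$
This gives~\eqref{eq:goal}.

\medskip
\emph{Case 2: $\ell(K)\le L$, and $K$ contains no $R$-disk of codimension at most $\epsilon^{-45}$.} Here Theorem~\ref{thm:exact} gives an exactly regular inscribed crosspolytope.

\medskip
\emph{Case 3: $K\supset RB\cap W$ for a subspace $W$ of codimension $k\le\epsilon^{-45}$.} We may assume $k\ge1$. Put $V=W^\perp$ and $M=(1-\epsilon)K\cap V$. By Lemma~\ref{lem:center},
\begin{equation}
\label{eq:tail}
p_x(w)\le\frac{|w|}{\epsilon R}=\frac{\epsilon|w|}{\sqrt{\log d}}\quad\text{for all }x\in M,\ w\in W.
\end{equation}

\emph{Step 1: the averaged problem in $V$.} Let $\theta$ be uniform on the unit sphere of $W$. For $x\in M$ and $v\in V$ put
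$$
f_x(v)=\E p_x(v+\sqrt d\,\theta),\qquad F_x(v)=f_x(v)+\epsilon p_x(v).
$$
These functions are continuous in $(x,v)$ and convex in $v$. Jensen's inequality and subadditivity give
\begin{equation}
\label{eq:sub}
p_x\le f_x\le F_x,\qquad f_x(v+v')\le f_x(v)+p_x(v'),\qquad F_x(v+v')\le F_x(v)+2p_x(v').
\end{equation}

Let $(u_j)$ be an orthonormal basis of $V$. Thanks to the term $\epsilon p_x$, the function $\beta\mapsto\frac12(F_x(\beta u_j)+F_x(-\beta u_j))$ increases strictly from $F_x(0)$ to infinity on $[0,\infty)$. Hence there is a unique choice of $\mu>F_x(0)=f_x(0)$ and positive $\beta_1,\ldots,\beta_k$ with
$$
F_x(\beta_ju_j)+F_x(-\beta_ju_j)=2\mu\quad\text{for all }j,\qquad\sum_{j=1}^k\beta_j^{-2}=1.
$$
By strict monotonicity these numbers depend continuously on $x$ and $(u_j)$. They do not change when a vector $u_j$ is reversed. So we can apply Lemma~\ref{lem:flag} to the functions
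$$
h_j=F_x(\beta_ju_j)-F_x(-\beta_ju_j).
$$
Fix the resulting basis and the point $x=su_1$.

Suppose that $h_1<0$ and $x\in\partial M$. The ray from $x$ in the direction $u_1$ leaves $K$ at the point $x/(1-\epsilon)$, so $p_x(u_1)=(1-\epsilon)/(\epsilon s)$. The opposite ray passes through the origin, so $p_x(-u_1)\le1/s\le2\epsilon p_x(u_1)$. By~\eqref{eq:sub},
$$
|h_1|\le4p_x(-\beta_1u_1)\le8\epsilon p_x(\beta_1u_1)\le8\epsilon F_x(\beta_1u_1)\le8\epsilon\mu.
$$
Thus in both alternatives of Lemma~\ref{lem:flag} we have $|h_j|\le8\epsilon\mu$ for all $j$. Since $p_x(\pm\beta_ju_j)\le F_x(\pm\beta_ju_j)\le2\mu$, we conclude that
\begin{equation}
\label{eq:rhomb}
p_x(\pm u_j)\le2\mu/\beta_j,\qquad|f_x(\pm\beta_ju_j)-\mu|\le6\epsilon\mu\quad\text{for all }j.
\end{equation}

\emph{Step 2: the multiplicities.} Call $j$ \emph{heavy} if $\beta_j\le k/\epsilon$, and \emph{light} otherwise. To every heavy $j$ assign the integer $\lfloor d/\beta_j^2\rfloor$; note that $d/\beta_j^2\ge d\epsilon^2/k^2\ge\epsilon^{-8}$. The sum of these integers falls short of $d$ by at most $d\epsilon^2/k+k$. Add the shortfall to an index with the smallest $\beta_j$. For this index $d/\beta_j^2\ge d/k$, and in particular it is heavy. Since $k^2/d\le\epsilon^{10}$, we obtain integers $n_j$, indexed by the heavy $j$, with
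\begin{equation}
\label{eq:mult}
\sum_jn_j=d,\qquad|n_j\beta_j^2/d-1|\le\epsilon.
\end{equation}

Split $\{1,\ldots,d\}$ into sets $J_j$ of sizes $n_j$. Inside every $J_j$ form pairs, leaving at most one element single. This gives $n\ge d/4\ge k$ pairs. Let $V'$ be the span of the $u_j$ with light $j$. By Lemma~\ref{lem:frames}(a) there are $n$ vectors $y\in V'$ of equal length with $\sum y\otimes y=\frac12P_{V'}$. Give one of them to each pair $\{i,i'\}$ and put $y_i=y$, $y_{i'}=-y$. For the single elements put $y_i=0$. Then $|y_i|^2\le2k/d$. Expanding $y_i$ in the light vectors $u_j$ and using~\eqref{eq:rhomb}, we get
\begin{equation}
\label{eq:light}
p_x(\pm\sqrt d\,y_i)\le\sqrt k\cdot\sqrt{2k}\cdot\frac{2\mu\epsilon}k\le3\epsilon\mu.
\end{equation}

For $i\in J_j$ define
$$
v_i=\frac{u_j}{\sqrt{n_j}}+y_i.
$$
Then $|v_i|^2\le\epsilon$. The mixed terms cancel within each pair, so $\sum v_i\otimes v_i=P_V$. By \eqref{eq:rhomb}, \eqref{eq:mult}, and~\eqref{eq:light}, both vectors $\pm(\sqrt d\,v_i-\beta_ju_j)$ have gauge $p_x$ at most $C\epsilon\mu$. Now \eqref{eq:sub} and~\eqref{eq:rhomb} give
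\begin{equation}
\label{eq:mean}
|f_x(\pm\sqrt d\,v_i)-\mu|\le C\epsilon\mu\quad\text{for all }i.
\end{equation}

\emph{Step 3: the lift to $\R^d$.} By Lemma~\ref{lem:frames}(b) there is an orthonormal basis $(e_i)$ with $P_Ve_i=v_i$. Apply to it a uniformly distributed orthogonal map of $W$, extended by the identity on $V$. Then $e_i=v_i+\gamma_i\theta_i$, where each $\theta_i$ is uniform on the unit sphere of $W$, and $\gamma_i=\sqrt{1-|v_i|^2}\ge1-\epsilon$. By subadditivity,
$$
\bigl|\E p_x(\pm\sqrt d\,e_i)-f_x(\pm\sqrt d\,v_i)\bigr|\le(1-\gamma_i)f_x(0)\le\epsilon\mu.
$$
By~\eqref{eq:tail}, the number $p_x(\pm\sqrt d\,e_i)$ is an $\epsilon\sqrt{d/\log d}$-Lipschitz function of $\theta_i$. Since $\dim W\ge d/2$, inequality~\eqref{eq:levy} shows that it deviates from its mean by more than $C\epsilon$ with probability at most $d^{-2}$. So for some rotation all these $2d$ deviations are at most $C\epsilon$. Together with~\eqref{eq:mean} this gives~\eqref{eq:goal}, and Theorem~\ref{thm:almost} is proved.\qed

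\section{The case of polytopes}
\label{sec:polytopes}

Let $P=\{v:\langle a_j,v\rangle\le1,\ j=1,\ldots,N\}$ be a polytope with $N$ facets that contains $B$. Then $|a_j|\le1$, and the norm associated with $P$ is $\max_j|\langle a_j,v\rangle|$. The usual estimate for a maximum of Gaussian variables gives
$$
\ell(P)\le L:=\sqrt{2\log(2N)}.
$$
Since $N>d$, we also have $L\ge\sqrt{\log d}$. Note that the condition $d\ge C_0L^{10}R^{24}$ with $R\ge2$ implies $C_0L^8R^{18}\le d/2$. So, to apply Theorem~\ref{thm:exact}, it is enough to check this condition and to exclude $R$-disks of codimension at most $d/2$.

\begin{proof}[Proof of Corollary~\ref{cor:john}]
From $P\subset K$ we get $B\subset K$ and $\ell(K)\le\ell(P)\le L$. By John's theorem~\cite{john} there are weights $c_j\ge0$ with $\sum c_j=d$ such that $\sum c_ja_j\otimes a_j$ is the identity. If $\dim F\ge d/2$ then $\sum c_j|P_Fa_j|^2\ge d/2$, so $|P_Fa_j|\ge1/\sqrt2$ for some $j$. Hence $2B\cap F\not\subset P$, and $2\lambda B\cap F\not\subset K$. Apply Theorem~\ref{thm:exact} with $R=2\lambda$.
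\end{proof}

The position of a polytope does not matter as long as it is not too elongated:

\begin{thm}
\label{thm:width}
Let $d$ be sufficiently large. Suppose that a convex polytope $P\subset\R^d$ has at most $\exp(d^{1/50})$ facets, and that its mean width is at most $d^{1/2+1/50}$ times its inradius. Then $P$ has an inscribed regular crosspolytope.
\end{thm}

\begin{proof}
We may assume that $B$ is a largest ball in $P$. Then $L\le2d^{1/100}$. Put $R=3Ld^{1/50}$, so that $C_0L^{10}R^{24}\le Cd^{41/50}\le d$.

Suppose that $RB\cap F\subset P$ and $\dim F\ge d/2$. Then $|P_Fa_j|\le1/R$ for all $j$, and so $\E\|P_Fg\|\le L/R$. The point $P_Fg/\|P_Fg\|$ belongs to $P$, so the support function satisfies $h_P(g)\ge|P_Fg|^2/\|P_Fg\|$. By the Cauchy--Schwarz inequality,
$$
\E h_P(g)\ge\frac{(\E|P_Fg|)^2}{\E\|P_Fg\|}\ge\frac{dR}{4L}.
$$
The mean width equals $2\,\E h_P(g)/\E|g|$, and so it is at least $R\sqrt d/(2L)=\frac32d^{1/2+1/50}$. This contradicts the assumption. Hence there is no such disk, and Theorem~\ref{thm:exact} applies.
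\end{proof}

\begin{rem}
For comparison, the ratio of the mean width to the inradius has order $\sqrt d$ for the cube and $\sqrt{d\log d}$ for the regular simplex.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ak} A.~Akopyan and R.~Karasev. Inscribing a regular octahedron into polytopes. arXiv:1107.4428, 2011.

\bibitem{dr} A.~Dvoretzky and C.~A.~Rogers. Absolute and unconditional convergence in normed linear spaces. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 36:192--197, 1950.

\bibitem{guggenheimer} H.~Guggenheimer. Finite sets on curves and surfaces. \emph{Israel J. Math.}, 3:104--112, 1965.

\bibitem{hlm} H.~Hadwiger, D.~G.~Larman, and P.~Mani. Hyperrhombs inscribed to convex bodies. \emph{J. Combin. Theory Ser. B}, 24:290--293, 1978.

\bibitem{john} F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant on his 60th Birthday}, pages 187--204. Interscience, 1948.

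\bibitem{karasev-odd} R.~N.~Karasev. Inscribing a regular crosspolytope. arXiv:0905.2671, 2009.

\bibitem{karasev-two} R.~N.~Karasev. Knaster's problem for $(Z_2)^k$-symmetric subsets of the sphere $S^{2^k-1}$. arXiv:0908.3097, 2009.

\bibitem{kleewagon} V.~Klee and S.~Wagon. \emph{Old and New Unsolved Problems in Plane Geometry and Number Theory}. Mathematical Association of America, 1991.

\bibitem{kulpa} W.~Kulpa. The Poincar\'e--Miranda theorem. \emph{Amer. Math. Monthly}, 104:545--550, 1997.

\bibitem{makeev} V.~V.~Makeev. \emph{Universally inscribed and outscribed polytopes}. Doctor of mathematics thesis, Saint Petersburg State University, 2003.

\bibitem{matschke} B.~Matschke. A survey on the square peg problem. \emph{Notices Amer. Math. Soc.}, 61(4):346--352, 2014.

\bibitem{ms} V.~D.~Milman and G.~Schechtman. \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}. Lecture Notes in Mathematics 1200. Springer, 1986.

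\bibitem{milnor} J.~Milnor and J.~Stasheff. \emph{Characteristic Classes}. Princeton University Press, 1974.

\bibitem{schnirelmann} L.~G.~Schnirelmann. On certain geometrical properties of closed curves (in Russian). \emph{Uspekhi Mat. Nauk}, 10:34--44, 1944.

\bibitem{yy} H.~Yamabe and Z.~Yujob\^o. On the continuous function defined on a sphere. \emph{Osaka Math. J.}, 2:19--22, 1950.

\bibitem{yang} C.-T.~Yang. On theorems of Borsuk--Ulam, Kakutani--Yamabe--Yujob\^o and Dyson, I. \emph{Ann. of Math.}, 60:262--282, 1954.

\end{thebibliography}

\end{document}
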